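\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title[Squarefree Integers to Smooth Moduli]{Squarefree Integers in Progressions to Smooth Moduli: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11N25, 11N37 and 11N69}

\begin{abstract}
Mangerel proved that the squarefree integers up to $X$ are equidistributed, with a power saving, modulo every squarefree $X^{\eta}$-smooth $q \leq X^{196/261-\e}$, where $\eta < 1/522$. We give a short elementary proof of this theorem. The same proof reaches $q \leq X^{(10-6\eta)/13-\e}$ for every residue class, and one further page removes the assumption that $q$ is squarefree. \\
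No exponential sums are used. We take two finite differences on the set of small solutions of $md^2 \equiv a \md{q}$, and need only the Cauchy--Schwarz inequality, the Chinese remainder theorem, the divisor bound and the fact that a non-zero polynomial over a field has no more roots than its degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
How large can $q$ be, in terms of $X$, if the squarefree integers up to $X$ are to be evenly spread modulo $q$? With $\mu$ denoting the M\"obius function, the question concerns the size of
$$
\Delta(X;q,a) := \sum_{\substack{n \leq X \\ n \equiv a \md{q}}} \mu^2(n) - \frac{1}{\phi(q/(a,q))} \sum_{\substack{n \leq X \\ (n,q) = (a,q)}} \mu^2(n).
$$
One expects that $\Delta(X;q,a) = o(X/q)$ for $q \leq X^{\theta}$, whenever $\theta < 1$. For reduced classes, Prachar \cite{Prach} obtained this for $\theta < 2/3$, and Nunes \cite{Nun} for $\theta < 25/36$ when $q$ is squarefree. Any $\theta < 3/4$ is admissible for a positive proportion of moduli by work of Hooley \cite{Hoo}, and for almost all moduli by work of Liu, Shparlinski and Zhang \cite{LSZ}.

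The exponent $3/4$ was passed by Mangerel \cite{Man} for smooth moduli. (An integer is \emph{$y$-smooth} if none of its prime factors exceeds $y$.) His main result \cite[Theorem 1.1]{Man} states\footnote{In the display of that theorem, the second sum is printed with the condition $(n,q/(q,a)) = 1$. When $(a,q) > 1$ this has to be read as $(n,q) = (a,q)$, as in equation (1) and Section 6 of \cite{Man}; consider $q = a = 2$.} that if $0 < \eta < 1/522$, if $q \leq X^{196/261-\e}$ is squarefree and $X^{\eta}$-smooth, and if $(a,q) \leq X^{\e}$, then $\Delta(X;q,a) \ll_{\e} X^{1-\delta}/q$ for some $\delta = \delta(\eta,\e) > 0$. His proof, the only one we know of, rests on Deligne's Riemann hypothesis over finite fields and on monodromy computations for $\ell$-adic sheaves.

Our purpose is to prove this theorem by elementary counting. We obtain it in the following stronger form.

\begin{thm}\label{thm:sfree}
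Let $\e > 0$, $X \geq 2$ and $y \geq 1$, and let $q$ be squarefree and $y$-smooth. Then for every integer $a$,
\begin{equation}\label{eq:main}
\Delta(X;q,a) \ll_{\e} X^{\e}\left((Xy^2)^{3/13} + (X/q)^{3/4}\right).
\end{equation}
In particular, if $q \leq X^{196/261}$ is squarefree and $X^{1/522}$-smooth, then $\Delta(X;q,a) \ll X^{1-1/60}/q$ for every integer $a$.
\end{thm}

\begin{rem}
For $y = X^{\eta}$, the bound \eqref{eq:main} saves a power of $X$ throughout the range $q \leq X^{(10-6\eta)/13-\e}$. Here $10/13 = 0.7692\ldots$, while $196/261 = 0.7509\ldots$.
\end{rem}

By a separate $p$-adic analysis, Mangerel also reached an unspecified exponent above $3/4$ for moduli all of whose prime \emph{power} divisors are at most $X^{\eta}$, with $\eta$ small. This covers almost all $X^{\eta}$-smooth moduli \cite[Theorem 1.5]{Man}. The remaining smooth moduli were left untreated there. Our argument extends to all of them, with no loss in the exponents.

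\begin{thm}\label{thm:general}
Theorem \ref{thm:sfree} holds without the assumption that $q$ is squarefree.
\end{thm}

We record two consequences, which sharpen the two corollaries in \cite{Man}.

\begin{cor}\label{cor:prop}
Fix a small $\e > 0$. As $X \to \infty$, we have $\max_a |\Delta(X;q,a)| = o(X/q)$ for a positive proportion of the moduli $q \leq X^{10/13-\e}$.
\end{cor}

\begin{cor}\label{cor:least}
If $q$ is $y$-smooth and $(a,q) = 1$, then the least positive squarefree $n \equiv a \md{q}$ is $O_{\e}(q^{13/10+\e}y^{3/5})$.
\end{cor}

\subsection{Proof Strategy}
In this sketch we ignore secondary terms and factors of $y$ and $X^{\e}$. As usual, one has to bound the number $N$ of solutions of
$$
md^2 \equiv a \md{q}, \qquad D < d \leq 2D, \qquad m \leq M := X/D^2.
$$
Regard $m$ as a function $m(d)$ of $d$. If $r \mid q$ and two solutions $d$ and $d+u$ are congruent modulo $r$, then $m(d) - m(d+u)$ is a multiple of $r$, so it has only about $M/r$ possible values. This value and $u$ nearly determine $d$, through a polynomial congruence. There are therefore at most about $(D/r)(M/r)$ such pairs of solutions. On the other hand, a smooth $q$ has a divisor $r$ a little smaller than $N$, and for this $r$ there are $\gg N^2/r$ pairs. Hence
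$$
N^3 \ll MD = X/D.
$$
Together with $N \ll D$, this already gives the exponent $3/4$.

Now difference a second time, using $r_1r_2 \mid q$ with $r_1 \approx N$ and $r_2 \approx N^2/D$. For suitable multiples $u_i$ of $r_i$ there are $\gg N^4/D^3$ quadruples of solutions $d$, $d+u_1$, $d+u_2$, $d+u_1+u_2$. The second difference of $m$ on such a quadruple is a multiple of $r_1r_2$, and again nearly determines $d$. Thus $N^4/D^3 \ll M/(r_1r_2)$, that is,
$$
N^7 \ll MD^4 = XD^2.
$$
Eliminating $D$ between the two bounds gives $N^{13} \ll X^3$.

The ingredients have well-known antecedents. The reduction to counting solutions is standard (see \cite{Nun}), and divisors of $q$ were exploited in this problem by Hooley \cite{Hoo} and Mangerel \cite{Man}. Shifting by multiples of a divisor of $q$ is the idea of Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}, which Mangerel, following Irving \cite{Irv}, applies to complete exponential sums. The count of pairs is modelled on the Erd\H{o}s--Tur\'an bound for Sidon sets \cite{ET}, and its iteration on Szemer\'edi's cube lemma \cite{Sze}. Finite differences of $x^{-2}$ have long been used to study gaps between squarefree numbers, notably by Roth \cite{Roth}, in whose work the exponent $3/13$ also occurs, and by Filaseta and Trifonov \cite{FT}. The simplification here comes from applying the shifts to the set of solutions itself, so that no cancellation ever has to be detected.

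The proof of Theorem \ref{thm:sfree} consists of Sections \ref{sec:setup}, \ref{sec:sfree} and \ref{subsec:sfree}. Sections \ref{sec:general} and \ref{subsec:general} are needed only for Theorem \ref{thm:general}. We write $\tau(q)$ and $\omega(q)$ for the numbers of divisors and of prime divisors of $q$, and freely use that $\tau(q)$ and $C^{\omega(q)}$ are $O_{\e}(q^{\e})$ for fixed $C$.

\section{Setting up the Counting Problem}\label{sec:setup}

\subsection{Reduction to large square divisors}
Put
$$
H := \max\{(Xy^2)^{3/13},\ (X/q)^{3/4}\},
$$
so that our goal is $\Delta(X;q,a) \ll_{\e} X^{\e}H$. Let $S(a)$ be the first sum in the definition of $\Delta(X;q,a)$, and let $b := (a,q)$. The term subtracted from $S(a)$ is the mean of $S(c)$ over the $\phi(q/b)$ classes $c \md{q}$ with $(c,q) = b$. In particular $|\Delta(X;q,a)| \leq X/q+1$, and we may suppose that $X/q \geq H$. Then
\begin{equation}\label{eq:H}
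1 \leq H \leq X/q \leq H^{4/3} \qquad \text{and} \qquad Xy^2 \leq H^{13/3}.
\end{equation}

Whenever $a$ and $d$ are coprime to $q$, let $m(d)$ be the least positive integer with $m(d)d^2 \equiv a \md{q}$, and define
$$
\Ac(D,M;q,a) := \{d \in (D,2D] \cap \Z : (d,q) = 1,\ m(d) \leq M\}.
$$
The key estimate is the following.

\begin{prop}\label{prop:key}
Let $q$ be $y$-smooth, let $(a,q) = 1$, and let $X$ and $H$ be any numbers satisfying \eqref{eq:H}. Then for $H \leq D \leq X^{1/2}$,
$$
|\Ac(D,X/D^2;q,a)| \ll_{\e} q^{\e}H.
$$
\end{prop}

\begin{proof}[Deduction of \eqref{eq:main}]
Write $X' := X/b$, $q' := q/b$ and $a' := a/b$. Then $(a',q') = 1$, and \eqref{eq:H} still holds with $X',q'$ in place of $X,q$. The integers $n \equiv a \md{q}$ are the $bn'$ with $n' \equiv a' \md{q'}$. Such an $n'$ is coprime to $b$ exactly when it is coprime to $q$. From $\mu^2(n') = \sum_{md^2 = n'} \mu(d)$ we therefore get
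$$
S(a) = \mu^2(b)\sum_{(d,q) = 1} \mu(d)\, \big|\{1 \leq m \leq X'/d^2 : (m,t) = 1,\ md^2 \equiv a' \md{q'}\}\big|,
$$
where $t$ is the product of the primes dividing $q$ but not $q'$.

For $d \leq H$ we use that, by inclusion--exclusion over the divisors of $t$, the inner count is $\frac{\phi(t)}{t}\frac{X}{qd^2} + O(\tau(q))$. The other $d$ that contribute lie in $O(\log X)$ intervals $(D,2D]$ with $H \leq D \leq (X')^{1/2}$. In such an interval $m \leq X'/D^2 \leq X'/H^2 \leq q'$, so each $d$ has at most one $m$. The interval thus contributes at most $|\Ac(D,X'/D^2;q',a')|$ in absolute value, and Proposition \ref{prop:key} gives
\begin{equation}\label{eq:Sa}
S(a) = \mu^2(b)\frac{\phi(t)}{t}\frac{X}{q}\sum_{\substack{d \leq H \\ (d,q) = 1}} \frac{\mu(d)}{d^2} + O_{\e}(X^{\e}H).
\end{equation}
The main term depends on $a$ only through $b$, so it cancels when we subtract the mean. This proves \eqref{eq:main}. If $q$ is squarefree then so is $q'$, and only the squarefree case of Proposition \ref{prop:key} has been used.
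\end{proof}

\subsection{Differencing a set}
Let $k \in \{0,1,2\}$, and let $\bu = (u_1,\ldots,u_k)$ be a tuple of positive integers. For $I \subseteq \{1,\ldots,k\}$ put $u_I := \sum_{i \in I} u_i$, and for $\Bc \subseteq \Z$ put
$$
\Bc_{\bu} := \{d : d+u_I \in \Bc \text{ for all } I \subseteq \{1,\ldots,k\}\}.
$$
Thus $|\Bc_{\bu}|$ counts the \emph{cubes} in $\Bc$ with sides $u_1,\ldots,u_k$, and $\Bc_{u_1,u_2} = (\Bc_{u_1})_{u_2}$. When $k = 0$ we have $\Bc_{\bu} = \Bc$, and empty products are $1$. The next lemma says that a set with few cubes is small.

\begin{lem}\label{lem:diff}
Let $\Bc \subseteq (D,2D] \cap \Z$, let $k \in \{1,2\}$, and let $q,r_1,\ldots,r_k$ be positive integers. Suppose that $|\Bc_{r_1h_1,\ldots,r_kh_k}| \leq T\prod_{i \leq k}(h_i,q)$ for all positive integers $h_1,\ldots,h_k$. Then
$$
|\Bc| \ll \tau(q) \cdot \begin{cases} r_1 + (DT)^{1/2} & \text{if } k = 1, \\ r_1 + (Dr_2)^{1/2} + (D^3T)^{1/4} & \text{if } k = 2. \end{cases}
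$$
\end{lem}

\begin{proof}
Let $k = 1$. By Cauchy--Schwarz, at least $|\Bc|^2/r_1$ ordered pairs of elements of $\Bc$ are congruent modulo $r_1$. Since $\sum_{1 \leq h \leq Z}(h,q) \leq \sum_{e \mid q} e\lfloor Z/e \rfloor \leq \tau(q)Z$, it follows that
$$
|\Bc|^2 \leq r_1|\Bc| + 2r_1\sum_{1 \leq h \leq D/r_1} |\Bc_{r_1h}| \leq r_1|\Bc| + 2\tau(q)DT.
$$
Hence
\begin{equation}\label{eq:step}
|\Bc| \leq r_1 + (2\tau(q)DT)^{1/2}.
\end{equation}
Let $k = 2$. Applying \eqref{eq:step} to $\Bc_{r_1h_1}$, with $r_2$ and $(h_1,q)T$ in place of $r_1$ and $T$, we get $|\Bc_{r_1h_1}| \leq (h_1,q)T'$, where $T' := r_2 + (2\tau(q)DT)^{1/2}$. Now apply \eqref{eq:step} to $\Bc$, with $T'$ in place of $T$.
\end{proof}

All the arithmetic is contained in the following bound for the number of cubes.

\begin{prop}\label{prop:cubes}
Let $(a,q) = 1$, let $D,M \geq 1$, and put $\Ac := \Ac(D,M;q,a)$. Let $k \in \{0,1,2\}$, let $R = r_1\cdots r_k$ be a divisor of $q$, and set
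$$
T(R) := \left(1+\frac{M}{R}\right)\left(1+\frac{DR}{q}\right).
$$
i) If $q$ is squarefree, then $\Bc = \Ac$ satisfies
\begin{equation}\label{eq:cubes}
|\Bc_{r_1h_1,\ldots,r_kh_k}| \ll 8^{\omega(q)}\,T(R)\prod_{i \leq k}(h_i,q) \qquad \text{for all } h_1,\ldots,h_k \geq 1.
\end{equation}
ii) Let $q$ be arbitrary. If $k = 2$, assume that every prime $p$ with $p^2 \mid q$ divides $R$. Then $\Ac$ is a union of $O(12^{\omega(q)})$ sets $\Bc$, each of which satisfies \eqref{eq:cubes}.
\end{prop}

The two parts are proved in Sections \ref{sec:sfree} and \ref{sec:general} respectively.

\section{Cubes to Squarefree Moduli: Counting Roots}\label{sec:sfree}

\begin{proof}[Proof of Proposition \ref{prop:cubes} i)]
Put $u_i := r_ih_i$ and $s := q/(q,u_1\cdots u_k)$. Since $(q,u_1\cdots u_k) \leq R\prod_i (h_i,q)$, we have
\begin{equation}\label{eq:s}
1+\frac{D}{s} \leq \left(1+\frac{DR}{q}\right)\prod_{i \leq k}(h_i,q).
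\end{equation}
To each $d \in \Ac_{\bu}$ attach the integer
\begin{equation}\label{eq:ell}
\ell(d) := \sum_{I \subseteq \{1,\ldots,k\}} (-1)^{|I|}\, m(d+u_I),
\end{equation}
which satisfies $|\ell(d)| \leq 2M$. For a prime $p \mid q$, the class of $m(x)$ modulo $p$ depends only on the class of $x$ modulo $p$. If $p \mid r_i$, the terms $I$ and $I \cup \{i\}$ (for $i \notin I$) therefore cancel modulo $p$. As $R$ is squarefree, we get $R \mid \ell(d)$. So $\ell(d)$ takes $O(1+M/R)$ values.

Fix one such value $\ell$, and let $p$ be an odd prime dividing $s$. Since $q$ is squarefree, $p$ divides none of the $u_i$. Every $d$ with $\ell(d) = \ell$ reduces modulo $p$ to a zero of
$$
f(x) := a\sum_{I \subseteq \{1,\ldots,k\}} \frac{(-1)^{|I|}}{(x+u_I)^2} - \ell \ \in\ \F_p(x).
$$
The terms with $|I| = 1$ are regular at $x = 0$, so the polar part of $f$ at $0$ is $ax^{-2}$ or $2ax^{-2}$. In particular $f \neq 0$. Hence $f(x)\prod_I (x+u_I)^2$ is a non-zero polynomial of degree at most $8$, and $d$ lies in one of at most $8$ classes modulo $p$. The last statement is trivially true for $p = 2$ as well.

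By the Chinese remainder theorem, at most $8^{\omega(q)}(1+D/s)$ elements $d$ of $\Ac_{\bu}$ have $\ell(d) = \ell$. Summing over $\ell$ and using \eqref{eq:s}, we obtain \eqref{eq:cubes}.
\end{proof}

\section{Cubes to General Moduli: Lifting Roots}\label{sec:general}

Modulo a high power of a prime, a polynomial with a repeated root can have many roots. We will rule this out by first partitioning $\Ac$.

\subsection{Preparation}
The map $x \mapsto x^{12}$ on $\F_p^{\times}$ is at most $12$-to-$1$, so $\F_p^{\times}$ splits into at most $12$ sets on each of which this map is injective. Doing this for every $p \mid q$, and also fixing a class modulo $144$, we split $\Ac$ into at most $144 \cdot 12^{\omega(q)}$ sets $\Bc$ such that, for all $d,d' \in \Bc$:
\begin{itemize}
\item[(a)] $d \equiv d' \md{144}$;
\item[(b)] if $p \mid q$ and $d \not\equiv d' \md{p}$, then $d^{12} \not\equiv (d')^{12} \md{p}$.
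\end{itemize}

For $j \geq 0$ and indeterminates $x,u_1,\ldots,u_j$, define
$$
G_j(x;u_1,\ldots,u_j) := \frac{1}{u_1\cdots u_j}\sum_{I \subseteq \{1,\ldots,j\}} \frac{(-1)^{|I|}}{(x+u_I)^2} = \frac{P_j}{Q_j}, \qquad Q_j := \prod_{I}(x+u_I)^2.
$$
The sum vanishes when any $u_i$ is $0$, so $P_j \in \Z[x,u_1,\ldots,u_j]$. The function $G_j$ is symmetric in the $u_i$. It arises from $x^{-2}$ by applying the operators $g \mapsto (g(x)-g(x+u_i))/u_i$, each of which becomes $g \mapsto -g'$ at $u_i = 0$. Therefore
\begin{align}
G_j(x;0,\ldots,0) &= (j+1)!\,x^{-j-2}, \label{eq:G0}\\
G_j(x;u,0,\ldots,0) &= j!\,\frac{x^{-j-1}-(x+u)^{-j-1}}{u} \qquad (j \geq 1). \label{eq:G1}
\end{align}
The polynomial $P_j$ is homogeneous of degree $2^{j+1}-j-2$. By \eqref{eq:G0} this is also its degree in $x$, and its leading coefficient in $x$ is $(j+1)!$. The polynomial $Q_j$ is monic in $x$, of the larger degree $2^{j+1}$.

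\subsection{Proof of Proposition \ref{prop:cubes} ii)}
Fix one of the sets $\Bc$. Define $\bu$, $s$ and $\ell(d)$ as in Section \ref{sec:sfree}; the bound \eqref{eq:s} remains valid. All fractions below have denominators coprime to $q$. For $d \in \Bc_{\bu}$, \eqref{eq:ell} gives
$$
\ell(d) \equiv a\,u_1\cdots u_k\, G_k(d;\bu) \md{q}.
$$
Thus $R \mid \ell(d)$, and $\ell(d)$ again takes $O(1+M/R)$ values. Fix one of them. The corresponding $d$ all satisfy $G_k(d;\bu) \equiv c \md{s}$, for a single integer $c$.

Let $p \mid s$ be prime. If $p > 3$, then $P_k - cQ_k$ is non-zero in $\F_p[x]$, its leading coefficient being $-c$ if $p \nmid c$ and $(k+1)!$ otherwise. So $d$ lies in one of at most $8$ classes modulo $p$, and this is trivial for $p \leq 3$. We fix the class of $d$ modulo each prime $p \mid s$, in one of at most $8^{\omega(q)}$ ways.

We claim that any two remaining elements $d$ and $d+w$ satisfy $s \mid 24w$. Then at most $1+24D/s$ elements remain, and \eqref{eq:cubes} follows from \eqref{eq:s}.

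To prove the claim, note that every prime factor of $s$ divides $w$, and that
$$
w\,G_{k+1}(d;\bu,w) = G_k(d;\bu)-G_k(d+w;\bu) \equiv 0 \md{s}.
$$
Put $G := G_{k+1}(d;\bu,w)$ and let $\nu_p$ be the $p$-adic valuation. It suffices to show that $\nu_p(G) \leq \nu_p(24)$ whenever $p^2 \mid s$.

Suppose first that $p \leq 3$, or that $p$ divides every $u_i$. Then $w$ and all the $u_i$ are divisible by $p^{\nu_p(24)+1}$; for $p \leq 3$ this comes from (a). By \eqref{eq:G0},
$$
G \equiv (k+2)!\,d^{-k-3} \md{p^{\nu_p(24)+1}},
$$
which is enough because $(k+2)!$ divides $24$.

Otherwise $p > 3$ and $p \nmid u_i$ for some $i$. If $k = 2$ then $p \mid R$ by hypothesis, so $p$ divides the other entry of $\bu$. By \eqref{eq:G1},
$$
G \equiv (k+1)!\,\frac{d^{-k-2}-(d+u_i)^{-k-2}}{u_i} \md{p}.
$$
Here $d$ and $d+u_i$ lie in $\Bc$ and are incongruent modulo $p$, and $k+2$ divides $12$. So (b) gives $\nu_p(G) = 0$, and the claim is proved. \qed

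\section{Proof of Theorems \ref{thm:sfree} and \ref{thm:general}}

It remains to prove Proposition \ref{prop:key}. Put $M := X/D^2 \geq 1$ and $\Ac := \Ac(D,M;q,a)$.

\subsection{Squarefree $q$}\label{subsec:sfree}
List the prime factors of $q$ in any order. Let $r_1$ be the product of the longest initial segment of the list, possibly empty, whose product is at most $H$. Since $q$ is $y$-smooth, either $r_1 > H/y$ or $r_1 = q$. We apply Proposition \ref{prop:cubes} i) with $k = 0$, $1$ or $2$, according to the size of $D$.

\smallskip
\noindent (I) \emph{Suppose that $M \leq H$.} Take $k = 0$. By \eqref{eq:H} and $D \geq H$,
$$
T(1) \ll M + \frac{X}{Dq} \ll H,
$$
so $|\Ac| \ll_{\e} q^{\e}H$.

\smallskip
\noindent (II) \emph{Suppose that $M > H$ and $D \geq Xy/H^3$.} Take $k = 1$. Since $r_1 < M$ and $1/r_1 \leq y/H + 1/q$,
$$
D\,T(r_1) \ll \frac{X}{Dr_1} + \frac{X}{q} \ll \frac{Xy}{DH} + \frac{X}{q} \ll H^2.
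$$
As $r_1 \leq H$, Lemma \ref{lem:diff} gives $|\Ac| \ll_{\e} q^{\e}H$.

\smallskip
\noindent (III) \emph{Suppose that $D < Xy/H^3$.} Take $k = 2$. By \eqref{eq:H},
\begin{equation}\label{eq:Dy}
Dy \leq Xy^2/H^3 \leq H^{4/3},
\end{equation}
and in particular $H^2/D \geq 1$. Continuing along the list from the end of $r_1$, let $r_2$ be the product of the longest next segment whose product is at most $H^2/D$. Then $R := r_1r_2$ divides $q$, we have $R \leq H^3/D$, and
\begin{equation}\label{eq:R}
\text{either } \ R > \frac{H^3}{Dy^2} \ \text{ or } \ R = q.
\end{equation}
Using \eqref{eq:R} and $D^4R \leq D^3H^3 \leq D^2Xy$, we find that
$$
D^3\,T(R) = D^3 + \frac{XD}{R} + \frac{D^4R}{q} + \frac{XD^2}{q} \ll D^3 + D^2\,\frac{Xy^2}{H^3} + D^2y\,\frac{X}{q}.
$$
By \eqref{eq:Dy} and $X/q \leq H^{4/3}$, each of the last three terms is at most $H^4$. As $r_1 \leq H$ and $Dr_2 \leq H^2$, Lemma \ref{lem:diff} gives $|\Ac| \ll_{\e} q^{\e}H$ once more.

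\smallskip
This proves Proposition \ref{prop:key}, and hence \eqref{eq:main}, for squarefree $q$. Finally, let $y = X^{1/522}$ and $q \leq X^{196/261}$. Then $X/q \geq X^{65/261} = X^{845/3393}$, so
$$
(Xy^2)^{3/13} = X^{786/3393} \leq X^{-59/3393}\,\frac{X}{q} \qquad \text{and} \qquad (X/q)^{3/4} \leq X^{-65/1044}\,\frac{X}{q}.
$$
Both $59/3393$ and $65/1044$ exceed $1/60$, and Theorem \ref{thm:sfree} follows. \qed

\subsection{General $q$}\label{subsec:general}
List the prime factors of $q$ with multiplicity, beginning with one copy of each prime $p$ such that $p^2 \mid q$. The product of this opening block is at most $q^{1/2}$. Now repeat Section \ref{subsec:sfree} for each of the $O(12^{\omega(q)})$ sets $\Bc$ given by Proposition \ref{prop:cubes} ii).

The only new point is the extra hypothesis in case (III). By \eqref{eq:Dy} and \eqref{eq:H},
$$
\left(\frac{H^3}{Dy^2}\right)^2 \geq \frac{H^{10/3}}{y^2} \geq \frac{X}{H} \geq q,
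$$
so \eqref{eq:R} gives $R \geq q^{1/2}$. Since $R$ is the product of an initial segment of the list, that segment contains the whole opening block, as required. This proves Proposition \ref{prop:key} in general, and with it Theorem \ref{thm:general}. \qed

\begin{proof}[Proof of Corollary \ref{cor:prop}]
Take $y = X^{\e}$. For $q \leq X^{10/13-\e}$ we have
$$
(Xy^2)^{3/13} + (X/q)^{3/4} \leq (X^{-7\e/13} + X^{-3/52})\,X/q,
$$
so Theorem \ref{thm:general} gives the conclusion for all such $q$ that are $y$-smooth. These form a positive proportion by Dickman's theorem \cite[Chapter III.5]{Ten}: for fixed $c > 0$, there are $\gg_c Y$ integers up to $Y$ that are $Y^c$-smooth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:least}]
We may assume that $y \leq q$ and $\e \leq 1/10$. Let $K \geq 2$, and put $Z := Kq^{\e}$ and $X := Zq^{13/10}y^{3/5} \leq Kq^2$. Then $H \leq Z^{-1/4}X/q$ and $X^{\e/10} \leq Z^{1/5}$. We apply \eqref{eq:Sa} with $b = t = 1$ and with $\e/10$ in place of $\e$. The sum over $d$ there is at least $2-\zeta(2) > 0$, so
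$$
S(a) \geq \left(2-\zeta(2)-O_{\e}(K^{-1/20})\right)X/q.
$$
This is positive once $K$ is large in terms of $\e$.
\end{proof}

\end{document}
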